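\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ep{\varepsilon}
\begin{document}

\title{{\large\bf Oscillating $L_2$-small ball asymptotics of Gaussian processes\\
and the spectrum of boundary value problems\\ with self-similar weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it\small We prove Nazarov's conjecture on ordinary differential operators with an arithmetically self-similar weight: for every even order, the periodic factor in the eigenvalue asymptotics is constant only when the weight is the Lebesgue measure. For strongly separated weights we prove more, and for fractional Gaussian fields of any order in any dimension: the limit distribution of eigenvalues is purely singular. In both settings we determine exactly when the $L_2$-small ball constant exists.}
\end{abstract}

\section*{Introduction}

Let $X$ be a zero mean Gaussian random function with continuous covariance $G_X$, and let $\mu$ be a finite measure with compact support. We study ${\bf P}\{\|X\|_\mu\le\ep\}$ as $\ep\to0$, where $\|\cdot\|_\mu$ is the norm in $L_2(\mu)$; see the surveys \cite{LS}, \cite{NP}. By the Karhunen--Lo\`eve expansion,
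$$\|X\|_\mu^2\stackrel{d}{=}\sum_n\lambda_n\eta_n^2 .$$
Here $\eta_n$ are independent standard Gaussian variables, and $\lambda_1\ge\lambda_2\ge\dots>0$ are the eigenvalues of the operator with kernel $G_X$ in $L_2(\mu)$. We put
$$N_X(t)=\#\{n:\ t\lambda_n>1\}.$$

Suppose that $G_X$ is the Green function of a boundary value problem (BVP) of order $2\ell$. For the Lebesgue measure on $[0,1]$ one has
$${\bf P}\{\|X\|_\mu\le\ep\}\sim C\ep^\gamma\exp\bigl(-B\ep^{-\frac2{2\ell-1}}\bigr),$$
see \cite{NN} for separated and \cite{Na2} for arbitrary boundary conditions. These conditions affect only $C$ and $\gamma$. The {\bf small ball constant} $B$ comes from the Weyl law for $N_X$.

For a singular measure, even the existence of the small ball constant is in question. The basic case is a self-similar measure with weights $\rho_i$ and contraction ratios $h_i$. Put $c_i=\rho_ih_i^{2\ell-1}$ and define $D$ by $\sum c_i^D=1$. Kigami and Lapidus \cite{KL} and Solomyak and Verbitsky \cite{SV} for $\ell=1$, and Nazarov \cite{Na1} for all $\ell$, proved that operators with constant leading coefficient satisfy
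$$N_X(t)=t^D\bigl(\varphi(\ln t)+o(1)\bigr),\qquad t\to\infty.\eqno(0.1)$$
If all $\ln c_i$ are integer multiples of one number (the {\bf arithmetic} case), then $\varphi$ is periodic. Otherwise it is constant. The proofs do not show whether the periodic function really oscillates. It need not, since the Lebesgue measure is arithmetically self-similar. It was conjectured in \cite{Na1} that this is the only exception.

The conjecture was confirmed for Cantor measures with equal steps and equal gaps by Vladimirov and Sheipak \cite{VS} ($\ell=1$) and by Vladimirov \cite{V} ($\ell=2$). Rastegaev \cite{R} settled the case $\ell=1$ for weights whose generating intervals are separated by gaps. These papers show that $t^D\varphi(\ln t)$ is a singular function. Some further second order examples can be solved by spectral decimation, see \cite{DGV}. As far as we know, there was no general result for $\ell\ge2$ or for touching intervals, and none for fractional processes. For the latter, the order of the small ball rate was found in \cite{LLS}.\medskip

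In this paper we prove the conjecture in full: for all $\ell$, all boundary conditions, and with or without gaps (Theorem 2.4). The proof uses the growth rates $L_j(z)$ of all exterior powers of the transfer matrix. Total positivity shows that $L_j$ is harmonic off a half-axis, and that these half-axes alternate with $j$. Self-similarity shows that $2L_j=L_{j-1}+L_{j+1}$ wherever $L_j$ is continuous but not harmonic. If $\varphi$ is constant, these facts force $D=\frac1{2\ell}$, which happens only for the Lebesgue measure.

For separated weights we go beyond differential operators. For fractional fields of any order in ${\mathbb R}^d$, the function $t^D\varphi(\ln t)$ is locally constant almost everywhere (Theorem 3.2).

Several ideas are borrowed. The use of a repeated block goes back to Gordon \cite{Go}. Lemma 2.2 is close in spirit to the avalanche principle \cite{GS} and to the vanishing of the Lyapunov exponent on the spectrum of substitution operators \cite{Le}. The relations between the $L_j$ have a form familiar from Nikishin systems \cite{NiS}. Summability of logarithmic eigenvalue shifts, the key to Section 3, was found and used by Rastegaev \cite{R} for second order operators.\medskip

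Section 1 describes the measures and processes and constructs the limit distribution of eigenvalues. Section 2 proves the conjecture. Section 3 treats fractional fields. In Section 4 we obtain the criterion for the existence of the small ball constant.\medskip

We write $s_1(A)\ge s_2(A)\ge\dots$ for the singular values of $A$. The symbol $A^{[j]}$ denotes the $j$-th exterior power of $A$, that is, the matrix of its $j\times j$ minors. Thus $(AB)^{[j]}=A^{[j]}B^{[j]}$ and $\|A^{[j]}\|=s_1(A)\cdots s_j(A)$. The relation $f\asymp g$ means that $f/g$ stays between two positive constants. A matrix or kernel is {\bf totally nonnegative} if all its minors, with rows and columns in increasing order, are nonnegative.

We need two classical results. The first is the renewal theorem \cite[Vol.~I, Ch.~XIII; Vol.~II, Ch.~XI]{F}. For the second see \cite{GK}, \cite{Ka}.\medskip

{\bf Lemma 0.1}. {\it Let $q_1,\dots,q_m>0$ and $\sum q_i=1$.

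{\bf 1}. Let $k_i$ be positive integers with greatest common divisor $1$. Suppose that $x_n=0$ for large negative $n$ and $x_n=\sum_iq_ix_{n-k_i}+b_n$ for all $n$, where $\sum|b_n|<\infty$. Then $x_n\to\sum b_n/\sum q_ik_i$ as $n\to+\infty$.

{\bf 2}. Let $T_i>0$ generate a dense subgroup of ${\mathbb R}$. Suppose that a continuous function $x$ vanishes for large negative $u$ and $x(u)=\sum_iq_ix(u-T_i)+b(u)$, where $b$ decays exponentially at $+\infty$. Then $x$ has a finite limit at $+\infty$.}\medskip

{\bf Lemma 0.2}. {\it The kernel $(x-y)_+^k$, $k\in{\mathbb N}$, is totally nonnegative. The eigenvalues of a totally nonnegative matrix are real and nonnegative.}

\section{Self-similar measures and the limit distribution of eigenvalues}

Let $S_1,\dots,S_m$, $m\ge2$, be similarities of ${\mathbb R}^d$ with ratios $h_i\in(0,1)$. They may reverse orientation. Let $\rho_i>0$ and $\sum\rho_i=1$. The self-similar measure $\mu$ is the unique probability measure with compact support such that $\mu=\sum\rho_i\,\mu\circ S_i^{-1}$. We denote its support by $K$ and consider two settings. In both of them $\mu$ has no atoms.\medskip

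{\bf Setting A}. Here $d=1$, and the intervals $S_i[0,1]\subset[0,1]$ have disjoint interiors; they may touch. The process $X$ is a {\bf Green process}. This means that $G_X$ is the (generalized) Green function of a nonnegative self-adjoint operator on $[0,1]$ given by
$${\cal L}u=(-1)^\ell p\,u^{(2\ell)}+\sum_{j<\ell}\bigl(p_ju^{(j)}\bigr)^{(j)},\qquad p={\rm const}>0,\quad p_j\in W_\infty^j(0,1),$$
and by arbitrary boundary conditions, separated or not. We put $H=\ell-\frac12$.\medskip

{\bf Setting B}. The sets $S_i(K)$ are pairwise disjoint, and $X$ is a {\bf field of order} $H>0$. This means that near $K\times K$ its covariance is a sum of three symmetric kernels:
\begin{itemize}
\item the covariance of a stationary field whose spectral density is asymptotic to $c|\omega|^{-2H-d}$ as $|\omega|\to\infty$, with $c>0$;
\item a $C^\infty$ kernel;
\item a continuous kernel of finite rank.
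\end{itemize}
The model example is the stationary covariance $G_H(x-y)$, where
$$G_H(x)=\int_{{\mathbb R}^d}e^{i\langle x,\omega\rangle}w(\omega)\,d\omega,\qquad w(\omega)=\min\{1,|\omega|^{-2H-d}\}.$$
The function $G_H$ is smooth off the origin. For noninteger $H$ it differs from a multiple of $|x|^{2H}$ by a smooth function. Hence Setting B includes L\'evy's fractional Brownian field and multiply integrated fractional Brownian motions, as well as Mat\'ern fields.\medskip

In both settings we define $c_i$ and $D\in(0,1)$ by
$$c_i=\rho_ih_i^{2H},\qquad \sum_{i=1}^mc_i^D=1.$$
In the arithmetic case we write $c_i=\tau^{-k_i}$, where $\tau>1$ and $k_i$ are positive integers with greatest common divisor $1$. We also put $\kappa=\sum k_ic_i^D$.

We now reduce everything to a model counting function $N_0$. In Setting A it is the counting function in $L_2(\mu)$ of the kernel $G_0$, the Green function of $(-1)^\ell u^{(2\ell)}$ on $[-1,2]$ with the conditions $u^{(k)}(-1)=u^{(k)}(2)=0$, $k<\ell$. In Setting B it is the counting function of the kernel $G_H(x-y)$. In both cases $N_0$ is unbounded, because $K$ is infinite. Put
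$$\xi(t)=N_0(t)-\sum_{i=1}^mN_0(c_it).\eqno(1.1)$$

In Setting B we use the quadratic form
$$a(\psi)=\int|\widehat\psi(\omega)|^2w(\omega)\,d\omega .$$
It is equivalent to the squared norm of the Sobolev space $W_2^{-\beta}({\mathbb R}^d)$, $\beta=H+\frac d2$. Let ${\cal H}$ be the closure of $\{f\mu:\ f\in L_2(\mu)\}$ with respect to $a$, and let $J:L_2(\mu)\to{\cal H}$ be the map $Jf=f\mu$. The operator with kernel $G_H(x-y)$ is $J^*J$.

Every kernel that is smooth near $K\times K$ defines a trace class form on ${\cal H}$. Indeed, after a cut-off, its Fourier expansion has the form $\sum u_n(x)v_n(y)$ with $\sum\|u_n\|_{W_2^\beta}\|v_n\|_{W_2^\beta}<\infty$.\medskip

{\bf Lemma 1.1}. {\it In both settings there is $c>0$ such that for every $\delta\in(0,1)$ and some $C_\delta$,
$$N_0((1-\delta)ct)-C_\delta\le N_X(t)\le N_0((1+\delta)ct)+C_\delta,\qquad t>0.\eqno(1.2)$$
In Setting A the function $\xi$ is bounded.}\medskip

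\noindent{\bf Proof}. In Setting A, let $Q$ be the quadratic form of the BVP. Then $N_X(t)$ is the maximal dimension of a subspace of the form domain on which $Q(u)<t\int u^2d\mu$. The function $N_0$ has the same description. Passing to a subspace of finite codimension changes these dimensions by a bounded amount. So we may impose the conditions $u^{(k)}=0$, $k<\ell$, at any finite set of points. Intervals free of $\mu$ then contribute nothing.

Impose these conditions at $0$ and $1$. Then $Q(u)$ is the sum of $p\int|u^{(\ell)}|^2$ and a compact form. The latter is relatively small on a subspace of finite codimension, which gives (1.2) with $c=1/p$. If we also impose the conditions at the ends of all $S_i[0,1]$, the model problem splits into $m$ copies of itself with $t$ replaced by $c_it$. Hence $\xi$ is bounded.

In Setting B, the spectral density differs from $cw$ by a function bounded by $\frac\delta2cw$ plus an integrable function with compact support. The latter produces a smooth kernel. Thus the covariance form of $X$ differs from $c\,a(f\mu)$ by three terms: one bounded by $\frac\delta2c\,a(f\mu)$, one compact on ${\cal H}$, and one of finite rank. The minimax principle gives (1.2).\hfill$\square$\medskip

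{\bf Lemma 1.2}. {\it Suppose that $\sup\limits_{r>0}\int_r^{2r}|\xi(t)|\,\frac{dt}t<\infty$. Then $N_0(t)\asymp t^D$ as $t\to\infty$. In the non-arithmetic case $t^{-D}N_0(t)$ has a limit. In the arithmetic case there is a nondecreasing function $\sigma$ such that
$$\tau^{-nD}N_0(\tau^nt)\to\sigma(t),\qquad n\to\infty,\eqno(1.3)$$
at all continuity points of $\sigma$. Moreover,}
$$\sigma(t)=\frac1\kappa\sum_{n\in{\mathbb Z}}\tau^{-nD}\xi(\tau^nt)\qquad\mbox{\it for almost all } t.\eqno(1.4)$$

\noindent{\bf Proof}. For $0<\delta\le\ln2$ put $N^\delta(u)=\delta^{-1}\int_u^{u+\delta}N_0(e^v)\,dv$. Then
$$N_0(e^u)\le N^\delta(u)\le N_0(e^{u+\delta}),\qquad N^\delta(u)=\sum_iN^\delta(u+\ln c_i)+\xi^\delta(u),$$
where $\xi^\delta$ is continuous and bounded. Let $b=\sup|\xi^\delta|$. Since $m\ge2$, the function $N^\delta+b$ is a subsolution, and $N^\delta-b$ a supersolution, of the equation $y(u)=\sum y(u+\ln c_i)$. The function $e^{Du}$ solves this equation, and $N^\delta-b\ge1$ for large $u$. Induction in steps of length $\min|\ln c_i|$ gives $N^\delta(u)\asymp e^{Du}$.

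In the non-arithmetic case, $e^{-Du}N^\delta(u)$ converges by Lemma 0.1. So the upper and lower limits of $t^{-D}N_0(t)$ differ by a factor at most $e^{D\delta}$, and $\delta$ is arbitrary.

In the arithmetic case, integration over $t\in[1,\tau]$ shows that the series (1.4) converges absolutely for almost all $t$. For such $t$, Lemma 0.1 with $x_n=\tau^{-nD}N_0(\tau^nt)$ gives (1.3) and (1.4). Monotonicity extends (1.3) to all continuity points.\hfill$\square$\medskip

The assumption of Lemma 1.2 holds in Setting A by Lemma 1.1. In Setting B it will follow from Lemma 3.1. By (1.2), the same asymptotic statements hold for $N_X$, with $\sigma(ct)$ in place of $\sigma(t)$.

We call $\sigma$ the {\bf limit distribution of eigenvalues}. Since $\sigma(\tau t)=\tau^D\sigma(t)$, we have
$$\sigma(t)=t^D\varphi(\ln t),$$
where $\varphi\asymp1$ has period $\ln\tau$. Up to a shift and a constant factor, $\varphi$ is the function in (0.1).

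\section{Green processes and the oscillation conjecture}

Throughout this section we work in Setting A and in the arithmetic case. Consider the equation
$$u^{(2\ell)}=zu\mu,\qquad z\in{\mathbb C},\eqno(2.1)$$
in the sense of distributions. For an interval $I$, the {\bf transfer matrix} $M_I(z)$ maps the vector $(u,u',\dots,u^{(2\ell-1)})$ at the left end of $I$ to the same vector at the right end. It is an entire function of $z$. We put
$$M=M_{[0,1]},\qquad \Lambda_j(z)=\ln\|M(z)^{[j]}\|,\quad 0\le j\le2\ell .$$

For any two solutions $u,v$ of (2.1), the expression $\sum_k(-1)^ku^{(k)}v^{(2\ell-1-k)}$ is constant. Hence $M^{-1}=\Omega^{-1}M^{\top}\Omega$ for a constant orthogonal matrix $\Omega$. So $M$ and $M^{-1}$ have the same singular values. Therefore
$$\Lambda_0=0,\qquad\Lambda_j=\Lambda_{2\ell-j}\ge0,\qquad2\Lambda_j\ge\Lambda_{j-1}+\Lambda_{j+1}.\eqno(2.2)$$

A change of variable shows that $M_{S_i[0,1]}(z)$ is conjugate, by a constant diagonal matrix, to $M(c_iz)$ or to its inverse. The same holds for $S_iS_{i'}[0,1]$, with $c_ic_{i'}$ in place of $c_i$. The transfer matrix of an interval free of $\mu$ is constant. In particular, for some $C_0\ge0$,
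$$\Lambda_j(z)\le\sum_i\Lambda_j(c_iz)+C_0.\eqno(2.3)$$

{\bf Lemma 2.1}. {\it For every $z\in{\mathbb C}$ the limit
$$L_j(z)=\lim_{n\to\infty}\tau^{-nD}\Lambda_j(\tau^nz)$$
exists, and $L_j$ is subharmonic. For every $z_0$ and $\ep>0$ there is a disc $U$ centered at $z_0$ such that, for all large $n$,
$$\tau^{-nD}\Lambda_j(\tau^nz)\le L_j(z_0)+\ep,\qquad z\in U.\eqno(2.4)$$
If $L_j$ is continuous at $z_0$, then one can also require that}
$$\tau^{-nD}\Lambda_j(\tau^nz)\ge L_j(z_0)-\ep,\qquad z\in U.\eqno(2.5)$$

\noindent{\bf Proof}. The functions $y_n(z)=\tau^{-nD}(\Lambda_j(\tau^nz)+C_0)$ are nonnegative, continuous and subharmonic. By (2.3) and $m\ge2$,
$$y_n\le\sum_ic_i^Dy_{n-k_i}.\eqno(2.6)$$
Consider the convex combination
$$Y_n=\frac1\kappa\sum_ic_i^D\,(y_n+y_{n-1}+\dots+y_{n-k_i+1}).\eqno(2.7)$$
We have $\kappa(Y_{n-1}-Y_n)=\sum_ic_i^Dy_{n-k_i}-y_n\ge0$. So $Y_n$ decreases to a subharmonic function $L_j\ge0$, and the differences between the two sides of (2.6) are summable over $n\ge0$. By Lemma 0.1, $y_n(z)$ converges. Its limit must be $L_j(z)$.

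Choose $\max k_i$ consecutive indices $n$ for which $y_n(z_0)<L_j(z_0)+\ep$. These inequalities persist in a disc $U$. By (2.6) they extend to all larger $n$, which proves (2.4).

If $L_j$ is continuous at $z_0$, shrink $U$ so that $Y_n\ge L_j\ge L_j(z_0)-\ep$ in $U$. The weight of $y_n$ in (2.7) is $1/\kappa$, and the other terms are at most $L_j(z_0)+\ep$. Hence $y_n\ge L_j(z_0)-(2\kappa-1)\ep$ in $U$. Since $\ep$ is arbitrary, (2.5) follows.\hfill$\square$\medskip

The functions $L_j$ inherit the relations (2.2). The next lemma exploits the fact that $\mu$ contains two identical pieces.\medskip

{\bf Lemma 2.2}. {\it Let $1\le j\le2\ell-1$. Suppose that $L_j$ is continuous at $z_0$ and
$$\delta:=2L_j(z_0)-L_{j-1}(z_0)-L_{j+1}(z_0)>0.$$
Then $L_j$ is harmonic near $z_0$.}\medskip

\noindent{\bf Proof}. The maps $S_1S_2$ and $S_2S_1$ have the same linear part and the same weight $\rho_1\rho_2$. So the restrictions of $\mu$ to $S_1S_2[0,1]$ and to $S_2S_1[0,1]$ are translates of each other. These two intervals therefore have the same transfer matrix $B(z)$, and
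$$M=P_3BP_2BP_1,$$
where $P_1,P_2,P_3$ are the transfer matrices of the three complementary, possibly degenerate, intervals.

Put $\theta=(c_1c_2)^D$. Let $\theta_\nu$ be the sum of $(c_ic_{i'})^D$ over the intervals $S_iS_{i'}[0,1]$ contained in the interval of $P_\nu$. Then $\theta_1+\theta_2+\theta_3+2\theta=1$.

Denote by ${\bf M},{\bf B},{\bf P}_\nu$ the $j$-th exterior powers of these matrices at the point $\tau^nz$. Put $R=\tau^{nD}$ and $L=L_j(z_0)$, and fix $0<\ep<\theta\delta/5$. By Lemma 2.1 and submultiplicativity of the norm, there is a disc $U$ centered at $z_0$ in which, for large $n$,
$$\|{\bf M}\|\ge e^{R(L-\ep)},\qquad\|{\bf B}\|\le e^{R(\theta L+\ep)},\qquad\|{\bf P}_\nu\|\le e^{R(\theta_\nu L+\ep)},$$
$$s_1({\bf B})s_2({\bf B})=\|B(\tau^nz)^{[j-1]}\|\,\|B(\tau^nz)^{[j+1]}\|\le e^{R(2\theta L-\theta\delta+\ep)}.$$

Consider the holomorphic function $f_n(z)={\rm tr}\,({\bf P}_2{\bf B})$. The $(a,b)$ entry of ${\bf B}{\bf P}_2{\bf B}-f_n{\bf B}$ equals
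$$\sum_{k,l}({\bf P}_2)_{kl}\,({\bf B}_{ak}{\bf B}_{lb}-{\bf B}_{ab}{\bf B}_{lk}).$$
Each bracket is zero or, up to sign, a $2\times2$ minor of ${\bf B}$. Its modulus is thus at most $s_1({\bf B})s_2({\bf B})$. Hence, in $U$ and for large $n$,
$$\|{\bf M}-f_n{\bf P}_3{\bf B}{\bf P}_1\|\le Ce^{R(L-\theta\delta+4\ep)}\le\tfrac12\|{\bf M}\|.$$
It follows that
$$\frac{\|{\bf M}\|}{2\,\|{\bf P}_3\|\,\|{\bf B}\|\,\|{\bf P}_1\|}\le|f_n|\le C\,\|{\bf P}_2\|\,\|{\bf B}\|.\eqno(2.8)$$
So $f_n$ has no zeros in $U$, and the harmonic functions $R^{-1}\ln|f_n|$ are uniformly bounded there.

Now fix $z\in U$. Then $R^{-1}\ln\|{\bf M}\|\to L_j(z)$. The upper limits of $R^{-1}\ln\|{\bf B}\|$ and $R^{-1}\ln\|{\bf P}_\nu\|$ are at most $\theta L_j(z)$ and $\theta_\nu L_j(z)$. By (2.8),
$$R^{-1}\ln|f_n(z)|\to(\theta+\theta_2)L_j(z).$$
A bounded pointwise limit of harmonic functions is harmonic.\hfill$\square$\medskip

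Let $\Gamma_j=(-1)^j[0,\infty)$. The half-axis opposite to $\Gamma_j$ is $\Gamma_{j+1}=\Gamma_{j-1}$.\medskip

{\bf Lemma 2.3}. {\bf 1}. {\it For $1\le j\le2\ell-1$ there is a function $\Phi_j$, holomorphic in ${\mathbb C}\setminus\Gamma_j$ and real on $\Gamma_{j+1}\setminus\{0\}$, such that $L_j={\rm Re}\,\Phi_j$ in ${\mathbb C}\setminus\Gamma_j$.}

{\bf 2}. {\it For $r>0$,}
$$L_\ell\bigl((-1)^{\ell+1}r\bigr)=\int_0^\infty\frac{r\,\sigma(t)}{t(t+r)}\,dt.\eqno(2.9)$$

\noindent{\bf Proof}. Put $E(x,y)=(x-y)_+^{2\ell-1}/(2\ell-1)!$ and
$$E_z(x,y)=E(x,y)+\sum_{k\ge1}z^k\int E(x,t_k)E(t_k,t_{k-1})\cdots E(t_1,y)\,d\mu(t_1)\cdots d\mu(t_k).$$
For $y<0$, the function $E_z(\cdot,y)$ solves (2.1) on $(y,\infty)$ and equals $E(\cdot,y)$ on $(y,0]$. Hence for $y<0$ and $x>1$,
$$E_z(x,y)=W(x)M(z)V(y).$$
Here the row $W(x)$ has entries $\frac{(x-1)^k}{k!}$ and the column $V(y)$ has entries $\frac{(-y)^{2\ell-1-k}}{(2\ell-1-k)!}$, $0\le k<2\ell$.

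Take $y_1<\dots<y_j<0$ and $1<x_1<\dots<x_j$, and put $F(z)=\det[E_z(x_a,y_b)]$. By the Cauchy--Binet formula,
$$F(z)=\sum_{I,I'}W_I\,M(z)^{[j]}_{II'}\,V_{I'},\qquad W_I>0,\quad V_{I'}>0.\eqno(2.10)$$
The coefficients are positive multiples of generalized Vandermonde determinants.

We establish two properties of $F$. First suppose that $\mu$ is replaced by a probability measure with masses $m_a$ at finitely many points $0<t_1<t_2<\dots<1$.\medskip

{\it Positivity}. The matrix $M(z)$ is now a product of factors of two kinds. The first kind is $e^{h{\sf N}}$, where $h>0$ and ${\sf N}$ has ones on the superdiagonal and zeros elsewhere. It is totally nonnegative, being a limit of products of nonnegative bidiagonal matrices. The second kind is the identity matrix with the additional entry $zm_a$ in the lower left corner. Its $j\times j$ minors are $0$, $1$ or $(-1)^{j-1}zm_a$. Therefore
$$\mbox{all entries of $M(z)^{[j]}$ are nonnegative for $z\in\Gamma_{j+1}$}.\eqno(2.11)$$
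In particular, $F(0)>0$.\medskip

{\it Zeros}. Let ${\sf m}={\rm diag}(m_a)$. Write $E_{tt}$, $E_{ty}$, $E_{xt}$, $E_{xy}$ for the matrices of values of $E$ at the indicated points. The matrix $E_{tt}$ is strictly triangular. Taking the two Schur complements, we obtain
$$F(z)=\det\begin{bmatrix}I-zE_{tt}{\sf m}&E_{ty}\\-zE_{xt}{\sf m}&E_{xy}\end{bmatrix}=F(0)\det(I-zg_{tt}{\sf m}),\eqno(2.12)$$
where
$$g(t,t')=E(t,t')-E_{ty}E_{xy}^{-1}E_{xt'}.$$
A minor of order $k$ of $g_{tt}$, multiplied by $F(0)$, is the minor of $E$ with rows $(t_{a_1},\dots,t_{a_k},x_1,\dots,x_j)$ and columns $(t_{b_1},\dots,t_{b_k},y_1,\dots,y_j)$. The rows are in increasing order. Putting the columns in increasing order produces the sign $(-1)^{jk}$. By Lemma 0.2, the matrix $(-1)^jg_{tt}{\sf m}$ is totally nonnegative and has nonnegative eigenvalues. So all zeros of $F$ lie on $\Gamma_j$.\medskip

Now let the atomic measures converge weakly to $\mu$. The series for $E_z$ and the Fredholm series of the continuous kernel $g$ converge termwise, with factorial majorants. The matrix $M(z)$ is recovered linearly from finitely many values of $E_z$, so it converges too. Hence (2.11) holds for $\mu$, and $F(z)/F(0)$ is the Fredholm determinant $\det(I-zg)$ in $L_2(\mu)$. By Hurwitz's theorem, $F$ has no zeros outside $\Gamma_j$.\medskip

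{\bf 1}. Fix $2\ell$ distinct points $x_a>1$ and $2\ell$ distinct points $y_b<0$. Let $F$ run over the $j\times j$ minors of the matrix $[E_z(x_a,y_b)]$. This matrix is $M(z)$ multiplied on both sides by constant invertible matrices. Hence
$$\max_F|F(z)|\asymp\|M(z)^{[j]}\|,\qquad z\in{\mathbb C}.\eqno(2.13)$$
By (2.10) and (2.11), each single $F$ satisfies $F(z)\asymp\|M(z)^{[j]}\|$ on $\Gamma_{j+1}$.

Consider the functions $\tau^{-nD}\log F(\tau^nz)$, with the branch that is real on $\Gamma_{j+1}$. They are holomorphic in ${\mathbb C}\setminus\Gamma_j$. By (2.4), their real parts are locally uniformly bounded above. On $\Gamma_{j+1}$ they converge to $L_j$. By the Montel and Vitali theorems, they converge in ${\mathbb C}\setminus\Gamma_j$ to a holomorphic function $\Phi_j$. This function is determined by its values on $\Gamma_{j+1}$, so it does not depend on $F$. Now (2.13) gives $L_j={\rm Re}\,\Phi_j$.\medskip

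{\bf 2}. Take $j=\ell$ and let all $x_a\to2$, $y_b\to-1$. Divide (2.10) by the Vandermonde determinants of the $x_a$ and of the $y_b$. The coefficients then have positive limits, since they become positive multiples of Schur polynomials at $(1,\dots,1)$.

The kernel $g$ converges uniformly on $[0,1]^2$. Its limit, as a function of $t$, is $E(t,t')$ minus a combination of $(t+1)^\ell,\dots,(t+1)^{2\ell-1}$, chosen to have a zero of order at least $\ell$ at $t=2$. So this limit is $(-1)^\ell G_0$. Let $\lambda_k^0$ be the eigenvalues of $G_0$ in $L_2(\mu)$. In view of (2.11),
$$\prod_k(1+r\lambda_k^0)\asymp\bigl\|M\bigl((-1)^{\ell+1}r\bigr)^{[\ell]}\bigr\|,\qquad r>0.$$
The logarithm of the product equals $\int_0^\infty\frac{rN_0(t)}{t(t+r)}\,dt$. Replace $r$ by $\tau^nr$ and divide by $\tau^{nD}$. Since $N_0(t)\le Ct^D$, (1.3) and dominated convergence give (2.9).\hfill$\square$\medskip

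We can now prove the conjecture.\medskip

{\bf Theorem 2.4}. {\it In Setting A, let $\mu$ be arithmetically self-similar and different from the Lebesgue measure on $[0,1]$. Then the periodic function $\varphi$ is not constant. Moreover, it has infinitely many nonzero Fourier coefficients.}\medskip

\noindent{\bf Proof}. By H\"older's inequality,
$$\sum_ic_i^{\frac1{2\ell}}=\sum_i\rho_i^{\frac1{2\ell}}h_i^{1-\frac1{2\ell}}\le\Bigl(\sum_ih_i\Bigr)^{1-\frac1{2\ell}}\le1.$$
Equality requires $\rho_i=h_i$ for all $i$, and then $\mu$ is the Lebesgue measure. Therefore
$$0<D<\frac1{2\ell}.\eqno(2.14)$$

Suppose that $\varphi$ has only finitely many nonzero Fourier coefficients. Then $\sigma(t)=\sum a_\alpha t^\alpha$ almost everywhere. Here and below $\alpha$ runs over a fixed finite subset of $D+\frac{2\pi i}{\ln\tau}{\mathbb Z}$, and $a_D>0$. We call $L_j$ {\it elementary} if
$$L_j(z)=\sum_\alpha A_{j,\alpha}|z|^\alpha,\qquad z\in\Gamma_{j+1}\setminus\{0\}.$$
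By (2.9), $L_\ell$ is elementary with $A_{\ell,\alpha}=\pi a_\alpha/\sin\pi\alpha$. In particular, $A:=A_{\ell,D}>0$.

We claim that if $1\le j\le\ell$ and $L_j$ is elementary with $A_{j,D}\ne0$, then
$$L_{j-1}(z)+L_{j+1}(z)=2\sum_\alpha A_{j,\alpha}\cos(\pi\alpha)\,|z|^\alpha,\qquad z\in\Gamma_j\setminus\{0\}.\eqno(2.15)$$
Write $z=(-1)^{j+1}re^{i\vartheta}$. By Lemma 2.3, $\Phi_j(z)=\sum A_{j,\alpha}r^\alpha e^{i\alpha\vartheta}$ and $\Phi_j(\bar z)=\overline{\Phi_j(z)}$. Hence
$$L_j(z)=\sum_\alpha A_{j,\alpha}r^\alpha\cos(\alpha\vartheta),\qquad|\vartheta|<\pi.\eqno(2.16)$$
The right-hand side extends continuously to $\Gamma_j$. A subharmonic function equals the limit of its means over small discs. So (2.16) also holds for $\vartheta=\pi$, and $L_j$ is continuous.

Suppose that $L_j$ is harmonic near some point of $\Gamma_j\setminus\{0\}$. Since $L_j(\bar z)=L_j(z)$, its angular derivative vanishes on the real axis near this point. Thus $\sum A_{j,\alpha}\,\alpha\sin(\pi\alpha)\,r^\alpha=0$ on an interval. This is impossible, because the functions $r^\alpha$ are linearly independent and $A_{j,D}\ne0$.

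By Lemma 2.2 and (2.2), we conclude that $2L_j=L_{j-1}+L_{j+1}$ on $\Gamma_j\setminus\{0\}$. Together with (2.16), this proves (2.15).

Apply (2.15) with $j=\ell$. Since $L_{\ell+1}=L_{\ell-1}$, the function $L_{\ell-1}$ is elementary with $A_{\ell-1,D}=A\cos\pi D$. Next apply (2.15) with $j=\ell-1,\dots,1$ in turn. At each step $L_{j-1}$ is elementary and
$$A_{j-1,D}=2\cos(\pi D)A_{j,D}-A_{j+1,D}.$$
By induction,
$$A_{j,D}=A\cos\bigl((\ell-j)\pi D\bigr),\qquad j=\ell,\ell-1,\dots,0.$$
All these numbers are positive by (2.14), so the claim applies at every step. In particular, $A_{0,D}>0$. This contradicts $L_0\equiv0$.\hfill$\square$

\section{Fractional processes and fields on Cantor sets}

We turn to Setting B. Here there is no transfer matrix. Instead we use the fact that the counting function takes integer values.\medskip

{\bf Lemma 3.1}. {\it In Setting B, arithmetic or not, $\displaystyle\int_0^\infty|\xi(t)|\,\frac{dt}t<\infty$.}\medskip

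\noindent{\bf Proof}. Choose real functions $\chi_i\in C_0^\infty({\mathbb R}^d)$ with disjoint supports, such that $\chi_i=1$ near $S_i(K)$. Put
$$w_i(\omega)=h_i^{2H+d}w(h_i\omega),\qquad b(\psi)=\sum_i\int|\widehat{\chi_i\psi}(\omega)|^2w_i(\omega)\,d\omega,\quad\psi\in{\cal H}.$$
For $f\in L_2(\mu)$ and $f_i=f\circ S_i$, a change of variables gives
$$\|f\|_\mu^2=\sum_i\rho_i\|f_i\|_\mu^2,\qquad b(f\mu)=\sum_i\rho_i^2h_i^{2H}a(f_i\mu).$$
Hence the operator $T_b$ of the form $b(f\mu)$ in $L_2(\mu)$ is unitarily equivalent to $\bigoplus_ic_iJ^*J$. Its counting function is $\sum_iN_0(c_it)$.

We have $w_i\asymp w$ and $\psi=\sum\chi_i\psi$. Also, multiplication by $\chi_i$ is bounded in $W_2^{-\beta}$. Therefore $b\asymp a$ on ${\cal H}$.

The functions $w_i-w$ have compact support, so their Fourier transforms $g_i$ are smooth. The form $b-a$ has the kernel
$$\sum_i\chi_i(x)g_i(x-y)\chi_i(y)-\sum_{i\ne i'}\chi_i(x)G_H(x-y)\chi_{i'}(y),$$
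which is smooth. Thus $T_b=J^*(I+Z)J$, where $Z$ is a self-adjoint trace class operator in ${\cal H}$ and $I+Z$ is positive and invertible.

We use the following observation. Let $J_1$ be an injective compact operator, and let $P\ge I$ with $P-I$ of trace class. Then $\lambda_n(J_1^*PJ_1)\ge\lambda_n(J_1^*J_1)$. For every $k$,
$$\prod_{n\le k}\lambda_n(J_1^*PJ_1)=\|(P^{1/2}J_1)^{[k]}\|^2\le\det P\cdot\prod_{n\le k}\lambda_n(J_1^*J_1).$$
Consequently,
$$\sum_n\Bigl|\ln\frac{\lambda_n(J_1^*PJ_1)}{\lambda_n(J_1^*J_1)}\Bigr|\le\ln\det P<\infty.$$

Let $Z=Z_+-Z_-$ be the decomposition into positive and negative parts. Apply the observation with $J_1=J$, $P=I+Z_+$, and then with $J_1=(I+Z)^{1/2}J$, $P=(I-Z_-)^{-1}$. In both cases $J_1^*PJ_1=J^*(I+Z_+)J$. By the triangle inequality,
$$\int_0^\infty|\xi(t)|\,\frac{dt}t\le\sum_n\Bigl|\ln\frac{\lambda_n(T_b)}{\lambda_n(J^*J)}\Bigr|<\infty.\eqno\square$$

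{\bf Theorem 3.2}. {\it In Setting B, let $\mu$ be arithmetically self-similar.

{\bf 1}. The limit distribution $\sigma$ is locally constant on an open subset of $(0,\infty)$ of full Lebesgue measure. In particular, $\sigma$ is purely singular and $\varphi$ is not constant.

{\bf 2}. The eigenvalues of $X$ satisfy $\limsup\limits_{n\to\infty}\lambda_n/\lambda_{n+1}>1$.}\medskip

\noindent{\bf Proof}. {\bf 1}. By Lemma 3.1, $\sum_n|\xi(\tau^nt)|<\infty$ for almost all $t$. The function $\xi$ takes integer values. Hence, for $t$ in a set ${\cal E}$ of full measure, (1.4) holds and its right-hand side is a finite sum with integer coefficients. So $\sigma$ takes only countably many values on ${\cal E}$.

The level sets of a monotone function are intervals or points. Thus ${\cal E}$ is covered by countably many intervals and points, on each of which $\sigma$ is constant. The interiors of these intervals form the required open set. If $\varphi$ were constant, $\sigma$ would be strictly increasing.\medskip

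{\bf 2}. Take points $t_1<t_2$ of ${\cal E}$ inside one interval of constancy of $\sigma$, and put
$$y_n=\tau^{-nD}\bigl(N_0(\tau^nt_2)-N_0(\tau^nt_1)\bigr)\ge0.$$
Then $y_n\to0$ by (1.3), and $y_n=\sum_ic_i^Dy_{n-k_i}$ for large $n$. The combination (2.7) built from this sequence is eventually constant, and hence eventually zero. So $N_0$ is constant on $[\tau^nt_1,\tau^nt_2]$ for large $n$.

By (1.2), there are $t_1'<t_2'$ such that each interval $[\tau^nt_1',\tau^nt_2']$ contains a bounded number of the points $1/\lambda_k$. Each of them therefore has a subinterval free of these points, with the ratio of its ends bounded away from $1$.\hfill$\square$\medskip

{\bf Remark 1}. The kernel $G_0$ differs from a multiple of $|x-y|^{2\ell-1}$ by a polynomial. So it is the covariance of a field of order $\ell-\frac12$. By (1.2), Theorem 3.2 also holds for every Green process of Setting A when the sets $S_i(K)$ are disjoint. This extends the singularity theorems of \cite{VS}, \cite{V}, \cite{R} to all orders.\medskip

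{\bf Remark 2}. The proofs of Lemma 3.1 and Theorem 3.2 use $H>0$ only to ensure that $J$ is compact and all $c_i<1$. Under these two assumptions they work for every $\beta=H+\frac d2>0$. For $\beta=1$ this covers the Dirichlet problem $-\Delta u=tu\mu$ studied by Naimark and Solomyak \cite{NS}, when the sets $S_i(K)$ are disjoint and lie inside a bounded domain.

\section{Small ball asymptotics}

{\bf Theorem 4.1}. {\it In Setting A or B,
$$-\ln{\bf P}\{\|X\|_\mu\le\ep\}\asymp\ep^{-\frac{2D}{1-D}},\qquad\ep\to0,\eqno(4.1)$$
and the following statements are equivalent:

{\bf 1}. The small ball constant $\ -\lim\limits_{\ep\to0}\ep^{\frac{2D}{1-D}}\ln{\bf P}\{\|X\|_\mu\le\ep\}$ exists.

{\bf 2}. The Weyl limit $\lim\limits_{t\to\infty}t^{-D}N_X(t)$ exists.

{\bf 3}. Either the case is non-arithmetic, or $\mu$ is the Lebesgue measure on $[0,1]$.}\medskip

\noindent{\bf Proof}. In the non-arithmetic case, statement {\bf 2} holds by Lemmas 1.1, 1.2 and 3.1. For the Lebesgue measure it is the classical Weyl law. In the arithmetic case, {\bf 2} implies that $\varphi$ is constant. By Theorems 2.4 and 3.2, this is possible only for the Lebesgue measure. So {\bf 2} and {\bf 3} are equivalent.

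Put
$$\Psi(r)=-\ln{\bf E}\,e^{-r\|X\|_\mu^2}=\frac12\sum_n\ln(1+2r\lambda_n),\qquad\Psi'(r)=\int_0^\infty\frac{dN_X(t)}{t+2r}.$$
By de Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT}, the limit in {\bf 1} exists and is finite and positive if and only if $r^{-D}\Psi(r)$ has a finite positive limit as $r\to\infty$. The function $\Psi'$ is monotone. By the monotone density theorem and Karamata's theorem for the Stieltjes transform \cite[Theorems 1.7.2, 1.7.4]{BGT}, the latter condition holds if and only if the limit in {\bf 2} exists and is finite and positive.

It remains to exclude the values $0$ and $\infty$. By (1.2) and Lemma 1.2, $N_X(t)\asymp t^D$, that is, $\lambda_n\asymp n^{-1/D}$. So $\sum\lambda_n\eta_n^2$ lies between two constant multiples of $\sum n^{-1/D}\eta_n^2$. By the previous paragraph, the latter sum has a finite positive small ball constant. This gives (4.1) and completes the proof.\hfill$\square$\medskip

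{\bf Remark 3}. Setting A includes all the concrete processes treated in \cite{Na2}: the integrated Slepian processes, the integrated centered Brownian bridges and the integrated centered Wiener processes. For example, let $\mu$ be the Bernoulli measure that gives weights $\rho$ and $1-\rho$ to the two halves of $[0,1]$, with $\rho\ne\frac12$. For a Green process of order $2\ell$, the small ball constant exists if and only if
$$\frac{\ln\bigl(2^{1-2\ell}\rho\bigr)}{\ln\bigl(2^{1-2\ell}(1-\rho)\bigr)}$$
is irrational.

If all $h_i$ are equal and all $\rho_i$ are equal, the case is arithmetic for every $H$. Thus fractional Brownian motion has no small ball constant with respect to the classical Cantor measure, whatever its Hurst index. The same holds for L\'evy's fractional Brownian field on the Cantor dust in ${\mathbb R}^d$.\medskip

{\bf Remark 4}. We do not prove that $\sigma$ is singular in Setting A when the sets $S_i(K)$ touch. For touching sets we also prove nothing about fractional processes or about fields in dimension $d\ge2$.

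\end{document}
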